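\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bK}{\mathbf{K}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cont}{\mathrm{cont}_{\mathrm P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Zer}{Zer}
\DeclareMathOperator{\ini}{in}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title{Irreducible components of higher order polars of quasi-ordinary singularities
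\footnotetext{2020 {\it Mathematics Subject Classification:} Primary 32S05; Secondary 14H20.
Key words and phrases: quasi-ordinary polynomial, higher order polar, Eggers tree, Newton polytope, P-contact.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garc\'ia Barroso and Gwo\'zdziewicz split the $k$th polar of a quasi-ordinary
polynomial into factors indexed by its Eggers tree. They computed the contacts of
the components with the polynomial under a regularity hypothesis. We work without
this hypothesis. For every Eggers tree, every dimension and every $k$, we find the
factorization into irreducibles of the $k$th polar of a generic polynomial with
that tree. We give the number of components, their degrees and their contacts, and
we decide which of them are quasi-ordinary. For arbitrary polynomials we obtain
sharp bounds for the contacts, and we list the trees that determine them. For
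irreducible polynomials we show that the factors left undetermined by earlier work
can be prescribed freely. The results hold also for quasi-ordinary power series.
\end{abstract}

\section{Introduction}

Merle \cite{Merle} showed that the polar of a plane branch splits into packages
whose contacts with the branch are topological invariants. Reduced curves were
treated by Kuo and Lu \cite{KL}, Eggers \cite{Eggers} and Garc\'ia Barroso
\cite{GB}, quasi-ordinary hypersurfaces in \cite{GBGP}, and higher order polars of
branches in \cite{Casas01,Forum}. These lines meet in a theorem of Garc\'ia Barroso
and Gwo\'zdziewicz \cite[Theorem 10.4]{GG}. It writes the $k$th polar of a
quasi-ordinary polynomial $f$ as a product $\prod p_{[B]}$ over the vertices of the
Eggers tree. For irreducible factors $f_i$ of $f$ and $p$ of $p_{[B]}$ it gives
\begin{equation}\label{eq:old}
\cont(f_i,p)\succeq\cont(f_i,B),
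\end{equation}
with equality if $f$ is Kuo-Lu $k$-regular. The theorem does not say how $p_{[B]}$
factors, nor what the contacts are when regularity fails. That failure need not be
exceptional, since for some trees no polynomial is regular.

\medskip\noindent
We address both questions. Our main result, Theorem \ref{main}, gives the
factorization into irreducibles of the $k$th polar of a generic member of an
arbitrary Eggers class. The number of factors, their degrees, their P-contacts with
every $f_i$ and their quasi-ordinariness are read off the tree. For plane curves
this gives the equisingularity type of the union of a generic reduced curve and its
$k$th polar (Corollary \ref{plane}).

\medskip\noindent
The other results need no genericity. Theorem \ref{all} says exactly when
\eqref{eq:old} is an equality and replaces it by a stronger bound when it is not.
The last part of Theorem \ref{main} is the optimal bound for the Newton polytope of
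$\Res_y(f_i,f^{(k)})$, and Theorem \ref{rigid} lists the classes on which these
polytopes are constant. For irreducible $f$, Corollary \ref{irred} shows that the
factors $p_{i0}$ of \cite[Proposition 10.12]{GG} obey no constraint beyond an
evident one on their Newton polytopes. One problem is left open. For a reducible
$f$ with special characteristic polynomials we give bounds and a partial
realization theorem, but not a list of all possible polars.

\medskip\noindent
Generic polars have been studied before in the plane. The first polar of a generic
branch was determined by Casas-Alvero \cite{Casas83,Casas90} and factored
explicitly by Hefez, Hernandes and Hern\'andez Iglesias \cite{HHH}. For higher
polars of generic branches see \cite{GGM,MSZ}, so we claim no novelty for Corollary
\ref{plane} when $f$ is irreducible. Corral \cite{Corral} described first polars of
general foliations, and of reducible curves, for the so-called kind equisingularity
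types. We know of no such description for higher polars of reducible curves, or for
polars of any order in higher dimension.

\medskip\noindent
The method has two ingredients. We first factor a general polynomial over a toric
ring, with a Newton polytope that need not be polygonal (Section \ref{s:newton}).
The splitting step there is of the kind used in \cite{RS,GHS}, and the
irreducibility step is a connectedness argument in the spirit of local
tropicalization \cite{PS}. We then show that small motions of the roots of $f$ make
a local factor of the polar arbitrary (Section \ref{s:realize}).

\medskip\noindent
Section \ref{s:trees} recalls the trees of \cite{GG} and parametrizes an Eggers
class. Section \ref{s:char} studies derivatives of characteristic polynomials, and
Section \ref{s:factors} constructs the local factors. The main theorem, its
consequences and examples are in Section \ref{s:main}. Section \ref{s:series}
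passes to power series.

\section{Newton polytopes and factorizations}\label{s:newton}

Let $\bK$ be an algebraically closed field of characteristic zero and
$x=(x_1,\dots,x_d)$. Put $\cO=\bK[[x_1^{1/\nu},\dots,x_d^{1/\nu}]]$, with maximal
ideal $\fm$. The integer $\nu$ may be replaced by a multiple when needed. A
\emph{lattice} is a group $M$ with $\bZ^d\subseteq M\subseteq\frac1\nu\bZ^d$. The
group $G=\mathrm{Hom}(\frac1\nu\bZ^d/\bZ^d,\bK^*)$ acts on $\cO$ by
$\sigma x^{\bm}=\sigma(\bm)x^{\bm}$. Let $G_M$ be the subgroup of characters
trivial on $M$. Its invariants form the normal domain $\cO_M$ of series with
exponents in $M$. Vectors are compared coordinatewise, and $\bm>\bm'$ means
$\bm\ge\bm'$ and $\bm\ne\bm'$.

The \emph{Newton polytope} of a set of exponents is its convex hull plus the
positive orthant. We write $\Delta(g)$ for that of the support of $g$, so
$\Delta(gg')=\Delta(g)+\Delta(g')$. As in \cite{GG}, $\Delta\succeq\Delta'$ means
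$\Delta\subseteq\Delta'$. Comparing support functions gives the \emph{cancellation
rule}: if nonempty Newton polytopes satisfy $\Delta_i\subseteq\Delta_i'$ and
$\sum\Delta_i=\sum\Delta_i'$, then $\Delta_i=\Delta_i'$ for all $i$.

We use Hensel's lemma in the following form. If $P\in\cO[z]$ reduces modulo $\fm$
to a product of a monic polynomial and a polynomial coprime to it, then this
factorization lifts uniquely, with the first factor monic. The same holds modulo
every power of $\fm$.

\subsection{General polynomials}

Fix a lattice $M$ and a vector $\bh>0$ in $\frac1\nu\bZ^d$. Put
\[
S_0=\{\bm\in M:\bm\ge0\},\qquad S_j=\{\bm\in M:\bm>j\bh\}\quad(j\ge1).
\]
Then $S_i+S_j\subseteq S_{i+j}$. Let $\cP_e=\cP_e(M,\bh)$ be the set of polynomials
\[
g=Y^e+c_1Y^{e-1}+\dots+c_e,\qquad \operatorname{supp}c_j\subseteq S_j .
\]
These are the monic $g\in\cO_M[Y]$ with $x^{-e\bh}g(x^{\bh}z)\in z^e+\fm[z]$. Since
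$\cO$ is normal, a monic factor of $g$ in $\cO_M[Y]$ of degree $e'$ lies in
$\cP_{e'}$. The set $\cP_e$ is stable under $Y\mapsto Y+c$ when
$\operatorname{supp}c\subseteq S_1$.

For $\bh'>\bh$ define the Newton polytopes
\begin{equation}\label{eq:GammaPi}
\Gamma_e\ \text{ of }\ \bigcup_{j=0}^e S_j\times\{e-j\},\qquad
\Pi_e(\bh')\ \text{ of }\ \bigcup_{j=0}^e\bigl(S_j+(e-j)\bh'-e\bh\bigr).
\end{equation}
For $\Pi_e(\infty)$ only the term $j=e$ is kept. We have
$\Gamma_e+\Gamma_{e'}\subseteq\Gamma_{e+e'}$ and
$\Pi_e(\bh')+\Pi_{e'}(\bh')\subseteq\Pi_{e+e'}(\bh')$. The polytope $\Gamma_e$ is
\emph{elementary} if its vertices are $(0,e)$ and one point $(e\theta,0)$. We then
call $\theta$ its \emph{inclination}.

For $(w,s)\in\Omega:=\bR_{>0}^d\times\bR$ give $x^{\bm}Y^i$ the weight
$\langle w,\bm\rangle+is$. Let $\ini_{w,s}g$ be the sum of the terms of least
weight. The convex hull of its exponents is a compact face of $\Delta(g)$, the
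\emph{face of} $(w,s)$. If $s\le\langle w,\bh\rangle$ and $g\in\cP_e$, then
$\ini_{w,s}g=Y^e$.

\begin{Definition}
A polynomial $g\in\cP_e$ is \emph{general} if $\Delta(g)=\Gamma_e$ and, in the
Laurent ring $\bK[M\times\bZ]$, every initial form of $g$ is square-free, and is
irreducible when its face has dimension at least two.
\end{Definition}

\begin{Lemma}\label{bertini}
There is a nonzero polynomial in finitely many coefficients of $g\in\cP_e$ whose
nonvanishing implies that $g$ is general.
\end{Lemma}

\begin{proof}
The polytope $\Gamma_e$ has finitely many compact faces. By convexity, a point of
$M\times\bZ$ on one of them is $(0,e)$ or lies in some $S_j\times\{e-j\}$, $j\ge1$.
So, up to a scalar, the restriction of $g$ to a compact face is an arbitrary
combination of the monomials on it. These monomials map the torus to a projective
space, and the image has the dimension of the face. By Bertini's theorem
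\cite[Th\'eor\`eme 6.3]{Jou}, the preimage of a general hyperplane is reduced, and
it is irreducible if that dimension is at least two.
\end{proof}

\subsection{Cuts}

\begin{Definition}
An integer $j$ with $0<j<e$ is a \emph{cut} of $e$ if there is $\bm_j\in S_j$ such
that
\[
S_{j+i}=\bm_j+S_i\qquad\text{for }0\le i\le e-j .
\]
The cuts divide $[0,e]$ into intervals, whose lengths are the \emph{parts} of $e$.
\end{Definition}

\begin{Remark}\label{cutsZ}
Each $S_j$ has finitely many minimal elements, so the cuts are computable. Suppose
that $M=\bZ^d$ and $j\bh\notin M$ for $1\le j\le e$. Put
$\epsilon_j=\lceil j\bh\rceil-j\bh$. Each coordinate of
$\epsilon_j+\epsilon_i-\epsilon_{j+i}$ is $0$ or $1$. Hence $j$ is a cut if and
only if $\epsilon_j\le\epsilon_i$ for $j<i\le e$.
\end{Remark}

\begin{Theorem}\label{factor}
A general $g\in\cP_e$ is a product of irreducible monic polynomials of $\cO_M[Y]$
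whose degrees are the parts of $e$. These factors are general.
\end{Theorem}

\begin{proof}
\emph{Step 1: factors are general.} If $g=g'g''$ with $g'\in\cP_{e'}$ and
$g''\in\cP_{e''}$, then
\[
\Gamma_e=\Delta(g')+\Delta(g'')\subseteq\Gamma_{e'}+\Gamma_{e''}\subseteq\Gamma_e .
\]
By cancellation $\Delta(g')=\Gamma_{e'}$. Each initial form of $g'$ divides the
corresponding initial form of $g$, whose face has at least the same dimension. So
$g'$ is general.

\smallskip
\emph{Step 2: a cut $j$ gives a factor of degree $e-j$.} We first find
$\bs\in\bQ^d$, $\bs\ge\bh$, with
\begin{equation}\label{eq:slope}
\bm-i\bs\ge\bm_j-j\bs\qquad\text{for all }\bm\in S_i,\ 0\le i\le e .
\end{equation}
Fix a coordinate and let $v_i$ be its minimum on $S_i$. Take for that coordinate of
$\bs$ the number $s=\min_{1\le i\le e-j}v_i/i$, attained at $i_0$. The function
$\phi(i)=v_i-is$ is subadditive, is nonnegative on $[0,e-j]$ and vanishes at $i_0$.
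For $0\le i\le e-j$ the cut gives $\phi(j+i)=\phi(j)+\phi(i)\ge\phi(j)$. For $i<j$
choose $t$ with $j\le i+ti_0<j+i_0$. Then $\phi(i)\ge\phi(i+ti_0)\ge\phi(j)$. This
proves \eqref{eq:slope}.

Hence $g(x^{\bs}W)=x^{\bm_j+(e-j)\bs}P(W)$ with $P\in\cO[W]$. The reduction $\bar P$
collects the terms of $g$ on the face of $(w,\langle w,\bs\rangle)$, for any $w$.
This face is a point or a segment, and it contains $(\bm_j,e-j)$. Its endpoints are
vertices of $\Gamma_e$, so they occur in $g$. If $\rho$ is the order of $\bs$
modulo $M$, we get
\[
\bar P=W^{e_0}P_1(W^\rho),\qquad e_0\le e-j\le e_0+\rho\deg P_1,\qquad
e_0\equiv e-j\pmod\rho .
\]
Here $P_1(0)\ne0$, and $P_1$ is square-free because $g$ is general. Choose a monic
divisor $P_2$ of $P_1$ with $e_0+\rho\deg P_2=e-j$. By Hensel's lemma
$W^{e_0}P_2(W^\rho)$ lifts to a unique monic factor $P''$ of $P$. Then
$g''=x^{(e-j)\bs}P''(Y/x^{\bs})$ is a monic factor of $g$. For $\sigma\in G_M$ we
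have $\sigma(\bs)^\rho=1$, so $\sigma g''$ has the same reduction after rescaling.
By uniqueness $\sigma g''=g''$, that is, $g''\in\cO_M[Y]$.

\smallskip
\emph{Step 3: if $g$ is reducible, then $e$ has a cut.} It suffices to find $0<j<e$
and $\bm_j\in S_j$ such that for every $w$ the point $(\bm_j,e-j)$ lies on the face
of some $(w,s)$. Indeed, then $s>\langle w,\bh\rangle$, and each $\bm\in S_{j+i}$
satisfies $\langle w,\bm-\bm_j\rangle\ge is$. As $w$ is arbitrary,
$\bm-\bm_j\in S_i$.

Let $g=g'g''$ with monic nonconstant factors. Let $V'$ and $V''$ be the closed
subsets of $\Omega$ where the initial form of $g'$, respectively $g''$, is not a
monomial.

Suppose first that $V'\cap V''\ne\emptyset$. At any point of $V'\cap V''$ the
initial form of $g$ is reducible, so the face is an edge. Let $E$ be one such edge.
It is the sum of an edge of $\Delta(g')$ and an edge of $\Delta(g'')$. Thus its
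relative interior contains a point $(\bm_j,e-j)$ of $M\times\bZ$. The set $U$ of
weights whose face contains $E$ is closed in $E^\perp\cap\Omega$ and lies in
$V'\cap V''$. So the face of every point of $U$ is exactly $E$, which makes $U$ open
in $E^\perp\cap\Omega$. By connectedness $U=E^\perp\cap\Omega$. The edge $E$ is not
orthogonal to the $Y$-axis, for otherwise $U$ would contain weights with $s\le0$.
Hence $0<j<e$ and every $w$ has some $(w,s)\in U$, as required.

Suppose now that $V'\cap V''=\emptyset$. Let $s_1(w)\le\dots\le s_e(w)$ be the
successive slopes of the lower convex hull of the points $(i,\ord_wc_i)$, where
$c_0=1$. They are continuous in $w$. The graph of each $s_i$ is a connected subset
of $V'\cup V''$, so it lies in one of the two sets. Both sets occur, since the
slopes of $g'$ and of $g''$ are slopes of $g$. Choose $j$ such that the graphs of
$s_j$ and $s_{j+1}$ lie in different sets. Then $s_j<s_{j+1}$ everywhere, and
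\[
\ini_{w,s}g=(\ini_wc_j)\,Y^{e-j}\qquad\text{for }s_j(w)<s<s_{j+1}(w).
\]
If $\ini_wc_j$ were not a monomial, the segment $\{w\}\times[s_j(w),s_{j+1}(w)]$
would join $V'$ to $V''$ inside $V'\cup V''$. So it is a monomial for every $w$. Its
exponent is locally constant, hence constant, and is the required $\bm_j$.

\smallskip
\emph{Step 4: induction.} Let $j$ be a cut of $e$. From $S_{j+i}=\bm_j+S_i$ we see
that $j+i$ is a cut of $e$ if and only if $i$ is a cut of $e-j$. A cut $j'<j$ of $e$
is clearly a cut of $j$. Conversely, if $j'$ is a cut of $j$, then
\[
S_{j+i}=\bm_j+S_i\subseteq\bm_{j'}+S_{j-j'}+S_i\subseteq\bm_{j'}+S_{j-j'+i}
\qquad(0\le i\le e-j),
\]
so $j'$ is a cut of $e$. Thus the parts of $e$ are those of $j$ together with those
of $e-j$. Steps 1--3 finish the proof by induction on $e$.
\end{proof}

\begin{Lemma}\label{qo}
Let $g\in\cP_e$ be general and irreducible in $\cO_M[Y]$, with $e>1$. The roots of
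$g$ are fractional power series whose differences are monomials times units if and
only if $\Gamma_e$ is elementary. The roots are then $x^\theta(\kappa_i+\cdots)$,
where $\theta$ is the inclination and the $\kappa_i\in\bK^*$ are distinct.
\end{Lemma}

\begin{proof}
If $\Gamma_e$ is elementary, the reduction of $x^{-e\theta}g(x^\theta W)$ has $e$
simple nonzero roots, and Hensel's lemma applies.

Conversely, let the roots be $\beta_1,\dots,\beta_e$. The exponents of the
differences $\beta_1-\beta_i$ are totally ordered, because the difference of two of
these series is again a monomial times a unit. Let $\theta$ be the least exponent.
If $\beta_1\notin x^\theta\cO$, choose $w$ with
$s:=\ord_w\beta_1<\langle w,\theta\rangle$. Then
$\ini_{w,s}g=(Y-\ini_w\beta_1)^e$, which is not square-free. So
$\beta_i\in x^\theta(\kappa_i+\fm)$, and the $\kappa_i$ are not all equal. The
roots are conjugate under $G_M$, so all $\kappa_i$ are nonzero. Hence $\Delta(g)$ is
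elementary.
\end{proof}

\section{Kuo-Lu trees and Eggers classes}\label{s:trees}

We recall notions from \cite[Sections 3--5, 8 and 10]{GG}. Let $f\in\bK[[x]][y]$ be
a quasi-ordinary Weierstrass polynomial of degree at least two. By the
Jung-Abhyankar theorem its roots lie in $\cO$. The difference of two of them is
$x^{O(\alpha,\alpha')}$ times a unit, and $O(\alpha,\alpha')$ is their
\emph{contact}.

The \emph{bars} of the Kuo-Lu tree $T(f)$ are sets of roots. The lowest bar is
$B_0=\Zer f$. The \emph{height} $h(B)$ is the least contact within $B$. The
\emph{postbars} of $B$ are its classes modulo $x^{h(B)}\fm$. The leaves are
singletons, of infinite height. Let $m(B)$ be the number of roots in $B$. Put
$O(\alpha,B)=h(B)$ for $\alpha\in B$. For $\alpha\notin B$ let $O(\alpha,B)<h(B)$ be
the common contact of $\alpha$ with the roots in $B$. For a factor $p$ of $f$ put
\[
q(p,B)=\sum_{\alpha\in\Zer p}O(\alpha,B),\qquad
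\cont(p,B)=\frac{\Delta(x^{q(p,B)})}{\deg p}.
\]
The \emph{P-contact} of two Weierstrass polynomials is
\[
\cont(p,p')=\frac{\Delta(\Res_y(p,p'))}{\deg p\,\deg p'} .
\]

The group $G$ acts on $T(f)$. The stabilizer $G_B$ of $B$ equals $G_{M_B}$ for a
unique lattice $M_B$. Put $N(B)=[M_B:\bZ^d]$, and let $n(B)$ be the order of
$\bh=h(B)$ modulo $M_B$. A \emph{centre} of $B$ is a series $\lambda_B\in\cO_{M_B}$
congruent modulo $x^{\bh}$ to the roots in $B$; their mean is one. The centre of a
leaf is its root. We choose centres with $\lambda_{\sigma B}=\sigma\lambda_B$.

A root in $\lambda_B+x^{\bh}(c+\fm)$ \emph{lies over} $(B,c)$, and its postbar is
\emph{supported at} $c$. An element $\sigma$ carries $(B,c)$ to
$(\sigma B,\sigma(\bh)c)$. So the stabilizer of $(B,c)$ corresponds to the lattice
\[
M_{B,c}=M_B\ \text{ if }c=0,\qquad M_{B,c}=M_B+\bZ\bh\ \text{ if }c\ne0 .
\]
This is also the lattice of the postbar supported at $c$. We call $c$ \emph{fixed}
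if $M_{B,c}=M_B$. If $n(B)>1$, we call the point $0$, and the postbar supported
there, \emph{central}.

The \emph{characteristic polynomial} $F_B$ is the product of $z-c$ over the roots in
$B$, where the root lies over $(B,c)$. With $n=n(B)$ it has the form
\begin{equation}\label{eq:F}
F_B(z)=z^b\prod_{j=1}^r(z^n-s_j)^{m_j}.
\end{equation}
Here $b$ is the number of roots in the central postbar, and $b=0$ if there is none.
The numbers $s_j$ are distinct, and nonzero if $n>1$. Any such $s=(s_j)$ is called
\emph{admissible}.

The \emph{Eggers tree} is $T(f)/G$, labelled with the heights and with the central
edges marked. The \emph{Eggers class} $\cC$ of $f$ consists of all quasi-ordinary
Weierstrass polynomials with the same labelled tree. The lattices and the integers
in \eqref{eq:F} depend only on $\cC$.

We now parametrize $\cC$. Working upwards from $B_0$, choose a subtree $T^*$ of
$T(f)$ with exactly one bar in each orbit. Consider families $\xi=(\xi_B)_{B\in T^*}$
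with $\xi_{B_0}\in\fm\cap\bK[[x]]$ and
\[
\xi_{B'}\in\cO_{M_{B'}}\cap x^{h(B)}\cO\qquad\text{for $B'$ a postbar of $B$}.
\]
The coefficient $c_{B'}$ of $x^{h(B)}$ in $\xi_{B'}$ is its \emph{leading
coefficient}. It is zero if $B'$ is central. Call $\xi$ \emph{admissible} if at each
$B$ the numbers $c_{B'}^{n(B)}$, for non-central $B'\in T^*$, are admissible. Put
$\xi_{\sigma B}=\sigma\xi_B$ and $\lambda_B=\sum_{A\supseteq B}\xi_A$. Let $f_\xi$ be
the product of $y-\lambda_L$ over all leaves $L$.

For admissible $\xi$ we have $f_\xi\in\cC$, with centres $\lambda_B$. Indeed, if two
leaves separate at $B$, the difference of their series is $x^{h(B)}$ times a unit,
by admissibility. Conversely, every member of $\cC$ is some $f_\xi$: take for
$\xi_{B'}$ the difference $\lambda_{B'}-\lambda_B$ of consecutive centres.

\begin{Definition}
A property holds for \emph{generic} $f\in\cC$ if there is a nonzero polynomial in
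finitely many coefficients of the series $\xi_B$ such that $f_\xi$ has the property
for all admissible $\xi$ at which this polynomial does not vanish.
\end{Definition}

\section{Derivatives of characteristic polynomials}\label{s:char}

Fix $k$ with $1\le k<\deg f$, and write $\partial=d/dz$. Let $B$ be a bar with
$m(B)>k$. A \emph{polar point} of $B$ is a root $c$ of $\partial^kF_B$ whose
multiplicity in $F_B$ is less than $k$, possibly zero. Let $\mu(B,c)$ be its
multiplicity in $\partial^kF_B$, and put $\mu(B,c)=0$ at all other points. Then
\begin{equation}\label{eq:t}
\sum_c\mu(B,c)=t_k(B):=m(B)-k-\sum_{B'}\max\{m(B')-k,0\},
\end{equation}
where $B'$ runs over the postbars of $B$. The polynomial $f$ is \emph{Kuo-Lu
$k$-regular} when no polar point of any bar $B$ is a root of $F_B$.

\begin{Lemma}\label{versal}
Let $c$ be a polar point of $B$, let $\mu=\mu(B,c)$, and let $Z$ be the set of roots
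of $F_B$ other than $c$. Then $\#Z>\mu$, and the polynomials
$\partial^k\bigl(F_B/(z-\zeta)\bigr)$, $\zeta\in Z$, span $\bK[z]/(z-c)^\mu$.
\end{Lemma}

\begin{proof}
After a translation $c=0$. Up to a scalar $F_B=z^{k-l}H$, where $l\ge1$ and
\[
H=\prod_i(1-u_iz)^{e_i}=\sum_p\eta_pz^p .
\]
The $u_i$ are the inverses of the elements of $Z$. By hypothesis
$\eta_l=\dots=\eta_{l+\mu-1}=0$ and $\eta_{l+\mu}\ne0$.

Write $H/(1-u_iz)=\sum_pv_{i,p}z^p$ and $v_i=v_{i,l-1}$. Since
$v_{i,p}=\eta_p+u_iv_{i,p-1}$, we have $v_{i,l-1+j}=u_i^jv_i$ for $0\le j\le\mu$.
The identity $\partial H=-\sum e_iu_iH/(1-u_iz)$ now gives
\[
\sum_ie_iu_i^{j+1}v_i=-(l+j)\eta_{l+j}\qquad(0\le j\le\mu).
\]
The right side is zero for $j<\mu$ and nonzero for $j=\mu$. By Vandermonde's
determinant, at least $\mu+1$ of the $v_i$ are nonzero. Up to nonzero factors in
rows and columns, the coefficients of $1,\dots,z^{\mu-1}$ in the given polynomials
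form the matrix $(u_i^{j+1}v_i)_{i;\,0\le j<\mu}$. It therefore has rank $\mu$.
\end{proof}

With the notation of \eqref{eq:F} put
\begin{equation}\label{eq:a}
a=a(B)=\begin{cases}\text{the residue of $b-k$ modulo $n$, in $[0,n-1]$,}&\text{if }b<k,\\
0&\text{if }b\ge k.\end{cases}
\end{equation}
Every exponent in $F_B$ is congruent to $b$ modulo $n$. So $\mu(B,0)\ge a$ at the
central point, whatever $s$ is.

\begin{Definition}
The polynomial $F_B$ is \emph{$k$-general} if $\mu(B,0)=a$ when $n>1$, and every
non-central polar point is simple and is not a root of $F_B$.

A root $c$ of $F_B$ is \emph{exceptional} if it is central with $\mu(B,c)>a$, or
non-central with $\mu(B,c)>0$.

The bar $B$ is \emph{flexible} if $k\le m(B)-n$, some postbar has fewer than $k$
roots, and $r\ge2$ when $n>1$, or $r\ge3$ when $n=1$.
\end{Definition}

\begin{Lemma}\label{genF}
\begin{enumerate}
\item $F_B$ is $k$-general for $s$ in a nonempty Zariski open set. If $r=1$, it is
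$k$-general for all admissible $s$.
\item $F_B$ has an exceptional root for some admissible $s$ if and only if $B$ is
flexible.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $H(w)=\prod(w-s_j)^{m_j}$, $L=\deg H$ and $m=m(B)=b+nL$. We use the following
observation. A nonzero polynomial in variables $u_j$ with nonnegative rational
coefficients is divisible by no $u_i-u_j$ and by no $u_j-1$. So, unless it is a
monomial, it has a zero whose coordinates are distinct and different from $0$ and
$1$.

Let $E_p(u)$ be the coefficient of $t^p$ in $\prod(1+u_jt)^{m_j}$, the product being
taken over the variables in use. For $0\le p\le\sum m_j$ it is nonzero and has
nonnegative coefficients. It is a monomial exactly when there is only one variable
or $p\in\{0,\sum m_j\}$.

\smallskip
\emph{The central point.} Let $n>1$ and $b<k$. Write $k+a=b+nl$, so that
$1\le l\le L$. The coefficient of $z^{k+a}$ in $F_B$ is $\pm E_{L-l}(s)$. Thus
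$\mu(B,0)=a$ for general $s$. An admissible $s$ with $\mu(B,0)>a$ exists if and
only if $r\ge2$ and $l<L$. The last condition means $k\le m-n$.

\smallskip
\emph{Non-central roots, $n=1$.} Let $m_1<k$ and translate $s_1$ to $0$. The
coefficient of $z^k$ is $\pm E_{m-k}(s_2,\dots,s_r)$, with $0<m-k<m-m_1$. It is
nonzero for general $s$, and it has an admissible zero if and only if $r\ge3$.

\smallskip
\emph{Non-central roots, $n>1$.} Let $m_1<k$ and rescale so that $s_1=1$. By
symmetry it is enough to consider the root $z=1$. Put $z=1+t$, $\tau=(1+t)^n-1$ and
$u_j=1/(1-s_j)$ for $j\ge2$. Admissibility says that the $u_j$ are distinct and
different from $0,1$. Up to a nonzero factor, the coefficient of $t^k$ in $F_B$ is
\[
\sum_{i=m_1}^{L}A_i\,E_{i-m_1}(u_2,\dots,u_r),\qquad
A_i=\text{coefficient of $t^k$ in }(1+t)^b\tau^i .
\]
We have $A_i\ge0$, and $A_i>0$ exactly when $i\le k\le b+ni$. This holds for
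$i_0=\min\{k,L\}$, so the sum is a nonzero polynomial. It is constant if $r=1$. If
$k>m-n$, only $i=L$ contributes and the sum is a monomial. Let $r\ge2$ and
$k\le m-n$. Then $i_0-1\ge m_1$, and $i_0-1$ contributes too. For $i_0=L$ this is
the inequality $k\le m-n$, and for $i_0=k$ it follows from $k,n\ge2$. So the sum is
not a monomial and has an admissible zero.

A root of multiplicity at least $k$ is never exceptional. So these three cases
prove (2).

\smallskip
\emph{Simplicity.} Write
\[
\partial^kF_B=z^{a+\max\{b-k,0\}}\,Q(z^n)\prod_j(z^n-s_j)^{\max\{m_j-k,0\}} .
\]
The coefficients of $Q$ are polynomials in $s$ over $\bZ$, and the leading one is
constant. For (1) it remains to show that the discriminant of $Q$ is not
identically zero. Take distinct positive real $s_j$. Consider any polynomial
$z^{b'}P(z^n)$ in which all roots of $P$ are positive. By Rolle's theorem and a
count of degrees, its derivative has the same form. The positive roots of the
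derivative are the old ones, with multiplicities lowered by one, and one simple
root between any two consecutive nonnegative roots. By induction, a multiple
positive root of $\partial^kF_B$ is a root of $F_B$ of multiplicity greater than
$k$. Hence $Q$ is square-free. (For $r=1$, compare \cite[Lemma 5.3]{Forum}.)

Finally, if $r=1$, all admissible $s$ are equivalent under rescaling of $z$.
\end{proof}

\section{Irreducible factors of higher derivatives}\label{s:factors}

Let $f^{(k)}$ be the $k$th derivative of $f$ with respect to $y$, made monic. For a
bar $B$ of height $\bh$ with $m(B)>k$ put
\begin{equation}\label{eq:Phi}
\Phi_B(z)=\prod_{\alpha\in B}\Bigl(z-\frac{\alpha-\lambda_B}{x^{\bh}}\Bigr)
\prod_{\alpha\notin B}\Bigl(1+\frac{x^{\bh}z}{\lambda_B-\alpha}\Bigr)\in\cO[z].
\end{equation}
Its reduction is $F_B$, and $f(\lambda_B+x^{\bh}z)$ equals $x^{q(f,B)}\Phi_B(z)$ up
to a unit of $\cO$. Therefore
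\begin{equation}\label{eq:der}
f^{(k)}(\lambda_B+x^{\bh}z)=\text{unit}\cdot x^{q(f,B)-k\bh}\,\partial^k\Phi_B(z).
\end{equation}
Let $c$ be a polar point and $\mu=\mu(B,c)$. By Hensel's lemma $(z-c)^\mu$ lifts to
a monic factor $\gamma_{B,c}$ of $\partial^k\Phi_B$. The \emph{local factor} at
$(B,c)$ is
\[
g_{B,c}(y)=x^{\mu\bh}\,\gamma_{B,c}\bigl((y-\lambda_B)/x^{\bh}\bigr).
\]
Put $g_{B,c}=1$ if $c$ is not polar. By uniqueness
$\sigma g_{B,c}=g_{\sigma B,\sigma(\bh)c}$. Hence
\begin{equation}\label{eq:inP}
g_{B,c}(\lambda_B+cx^{\bh}+Y)\in\cP_\mu(M_{B,c},\bh).
\end{equation}
From now on, the symbols $S_j,\cP_e,\Gamma_e,\Pi_e$ and the cuts at a point $(B,c)$
refer to the pair $(M_{B,c},h(B))$.

Choose one polar point in each $G$-orbit, with $B\in T^*$, so that the postbar
supported at it (if there is one) is in $T^*$. For a monic factor
$g\in\cO_{M_{B,c}}[y]$ of $g_{B,c}$, its \emph{norm} is the product of the
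$\sigma g$ over $\sigma\in G/G_{M_{B,c}}$.

\begin{Proposition}\label{norms}
The polar $f^{(k)}$ is the product of all local factors, and these are pairwise
coprime. Its irreducible factors in $\bK[[x]][y]$ are the norms of the irreducible
factors of $g_{B,c}$ in $\cO_{M_{B,c}}[y]$, where $(B,c)$ runs over the chosen
polar points.
\end{Proposition}

\begin{proof}
Extend the order valuation of $\cO$ to an algebraic closure of its fraction field.
The roots of $g_{B,c}$ lie in the disc
\[
D(B,c)=\{\beta:\ord(\beta-\lambda_B-cx^{h(B)})>\ord x^{h(B)}\}.
\]
Take two distinct polar points, and let $A$ be the highest bar containing both of
their bars. Their discs lie in $D(A,\zeta)$ and $D(A,\zeta')$ with
$\zeta\ne\zeta'$, because a polar point supports no postbar with more than $k$
roots. So the local factors are coprime. They divide $f^{(k)}$ by \eqref{eq:der}.
By \eqref{eq:t} their degrees add up to $\deg f-k$.

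Let $g$ be an irreducible factor of $g_{B,c}$. By normality it is irreducible over
the fraction field of $\cO_{M_{B,c}}$. A nonconstant monic divisor in $\bK[[x]][y]$
of its norm is $G$-invariant, so it has a common root with $g$. It is then
divisible by $g$ and by all the conjugates of $g$, which are pairwise coprime.
\end{proof}

The factor $p_{[B]}$ of \cite{GG} is the product of the norms that come from the
bar $B$.

Let $f_i$ be an irreducible factor of $f$, and let $\alpha_i$ be its root in $T^*$.
Let $B_i$ be the highest bar that contains $\alpha_i$ and has more than $k$ roots,
and let $\alpha_i$ lie over $(B_i,c_i)$. Then $f_i$ has a root over a chosen polar
point $(B,c)$ if and only if $(B,c)=(B_i,c_i)$.

Consider the highest bar containing $\alpha_i$ whose lattice is $M_{B_i,c_i}$. Let
$\lambda_i$ be its centre and $\bh_i>h(B_i)$ its height. Then
\begin{equation}\label{eq:hi}
\alpha_i-\lambda_i=x^{\bh_i}\cdot\text{unit},\qquad\text{or}\qquad
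\bh_i=\infty\ \text{ and }\ \alpha_i=\lambda_i .
\end{equation}
In other words, $\bh_i$ is the first characteristic exponent of $f_i$ outside
$M_{B_i,c_i}$. If $g$ is a monic factor of degree $e$ of $g_{B_i,c_i}$ over this
lattice, then $g(\lambda_i+Y)\in\cP_e$ by \eqref{eq:inP}. So \eqref{eq:hi} gives
\begin{equation}\label{eq:incl}
\Delta\bigl(x^{-eh(B_i)}g(\alpha_i)\bigr)\subseteq\Pi_e(\bh_i).
\end{equation}

\begin{Theorem}\label{all}
Let $f$ be any quasi-ordinary Weierstrass polynomial. Let $p$ be the irreducible
factor of $f^{(k)}$ which is the norm of a factor $g$ of degree $e$ of $g_{B,c}$.
\begin{enumerate}
\item $\deg p=e\,[M_{B,c}:\bZ^d]$, and $e$ is less than the number of postbars of
$B$ not supported at $c$.
\item If $f_i$ has no root over $(B,c)$, then $\cont(f_i,p)=\cont(f_i,B)$.
\item If $f_i$ has a root over $(B,c)$, then
\[
\cont(f_i,p)\ \succeq\ \cont(f_i,B)+\frac{\Pi_e(\bh_i)}{\deg p}\ \succ\ \cont(f_i,B).
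\]
\end{enumerate}
In particular, all the inequalities \eqref{eq:old} are equalities if and only if
$f$ is Kuo-Lu $k$-regular.
\end{Theorem}

\begin{proof}
Part (1) follows from Lemma \ref{versal}. Since $G$ preserves Newton polytopes,
\[
\cont(f_i,p)=\frac1{e\deg f_i}\sum_{\alpha\in\Zer f_i}\Delta(g(\alpha)).
\]
If $\alpha$ does not lie over $(B,c)$, then $g(\alpha)$ is $x^{eO(\alpha,B)}$ times
a unit, by \eqref{eq:inP}. This proves (2). In case (3) the roots of $f_i$ over
$(B,c)$ form one orbit of $G_{M_{B,c}}$, and their number is
$\deg f_i/[M_{B,c}:\bZ^d]$. Therefore
\begin{equation}\label{eq:cont}
\cont(f_i,p)=\cont(f_i,B)+\frac1{\deg p}\,\Delta\bigl(x^{-eh(B)}g(\alpha_i)\bigr).
\end{equation}
Now use \eqref{eq:incl} and the fact that $0\notin\Pi_e(\bh_i)$.
\end{proof}

We also record what \eqref{eq:der} gives at $\alpha_i$. With $B=B_i$, $\bh=h(B)$ and
$\mu=\mu(B,c_i)$,
\begin{equation}\label{eq:res}
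\frac{\Delta(\Res_y(f_i,f^{(k)}))}{\deg f_i}=\Delta\bigl(f^{(k)}(\alpha_i)\bigr)
=\Delta\bigl(x^{q(f,B)-k\bh}\bigr)+\Delta\bigl(x^{-\mu\bh}g_{B,c_i}(\alpha_i)\bigr).
\end{equation}

\section{Prescribing local factors}\label{s:realize}

The next theorem says that \eqref{eq:inP} is the only restriction on the local
factor at a fixed polar point. It assumes nothing about the characteristic
polynomials.

\begin{Theorem}\label{realize}
Let $\xi$ be admissible, and let $\mathcal B\subseteq T^*$ be a set of bars with more
than $k$ roots. For each $B\in\mathcal B$ choose a fixed polar point $c_B$ of
$f_\xi$ and a polynomial $g_B^*\in\cP_{\mu(B,c_B)}(M_B,h(B))$. Then there is
$\tilde\xi$, with the same leading coefficients as $\xi$, such that the centres and
local factors of $f_{\tilde\xi}$ satisfy
\[
\tilde g_{B,c_B}\bigl(\tilde\lambda_B+c_Bx^{h(B)}+Y\bigr)=g_B^*(Y)\qquad
\text{for all }B\in\mathcal B .
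\]
Moreover $\tilde\xi_{B'}=\xi_{B'}$ unless $B'$ is a postbar of some $B\in\mathcal B$
supported at a point other than $c_B$.
\end{Theorem}

\begin{proof}
Let $B\in\mathcal B$, and write $\bh,c,\mu,F$ for its data. Let $Z$ be the set of
roots of $F$ other than $c$, with multiplicities $m_\zeta$. For $\sigma\in G_B$ put
$\omega=\sigma(\bh)$. Let $\sigma$ act on $\fm^Z$ and on $\cO[z]$ by
\[
(\sigma\delta)_{\omega\zeta}=\omega\,\sigma(\delta_\zeta),\qquad
(\sigma P)(z)=\omega^\mu P^\sigma(z/\omega),
\]
where $P^\sigma$ is obtained by applying $\sigma$ to the coefficients. Both
$\gamma_{B,c}$ and $\gamma_B^*:=x^{-\mu\bh}g_B^*(x^{\bh}(z-c))$ are invariant and
reduce to $(z-c)^\mu$.

Given an invariant $\delta\in\fm^Z$, add $x^{\bh}\delta_\zeta$ to $\xi_{B'}$, where
$B'$ is the postbar supported at $\zeta$. Invariance says precisely that this is
compatible with the rule $\xi_{\sigma B'}=\sigma\xi_{B'}$. The leading coefficients
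do not change. We do this at all $B\in\mathcal B$ at once, writing
$\delta=(\delta^B)$, and we must solve $\gamma_{B,c}(\delta)=\gamma_B^*$.

\smallskip
\emph{Linearization.} Replace $\delta$ by $\delta+\varepsilon$, where all entries of
$\varepsilon$ lie in $\fm^l$, $l\ge1$. For every bar $A$ and postbar $A'$, the
series $\xi_{A'}$ changes by an element of $x^{h(A)}\fm^l$. We examine the factors
of \eqref{eq:Phi}.

Let $\alpha\in B$ lie over $\zeta$. Then $(\alpha-\lambda_B)/x^{\bh}$ changes by
$\varepsilon^B_\zeta$ modulo $\fm^{l+1}$, where $\varepsilon^B_c=0$. This is because
higher bars have height $>\bh$.

Let $\alpha\notin B$, and let $A$ be the highest bar containing $\alpha$ and $B$.
Then $\lambda_B-\alpha$ is $x^{h(A)}$ times a unit, and it changes by an element of
$x^{h(A)}\fm^l$. As $h(A)<\bh$, the quotient $x^{\bh}/(\lambda_B-\alpha)$ does not
change modulo $\fm^{l+1}$.

Hence
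\begin{equation}\label{eq:lin}
\Phi_B(\delta+\varepsilon)-\Phi_B(\delta)\equiv
-\sum_{\zeta\in Z}m_\zeta\,\varepsilon^B_\zeta\,\frac{F}{z-\zeta}\pmod{\fm^{l+1}} .
\end{equation}
Write $\partial^kF=(z-c)^\mu U$. The Hensel factorizations of
$\partial^k\Phi_B(\delta+\varepsilon)$ and $\partial^k\Phi_B(\delta)$ agree modulo
$\fm^l$. Subtracting them and using \eqref{eq:lin}, we get
\begin{equation}\label{eq:lin2}
\gamma_{B,c}(\delta+\varepsilon)-\gamma_{B,c}(\delta)\equiv L_B(\varepsilon^B)
\pmod{\fm^{l+1}},
\end{equation}
where $L_B(\varepsilon^B)$ is the polynomial of degree less than $\mu$ given by
\[
L_B(\varepsilon^B)\equiv-U^{-1}\sum_{\zeta\in Z}m_\zeta\,\varepsilon^B_\zeta\,
\partial^k\frac{F}{z-\zeta}\pmod{(z-c)^\mu}.
\]

\emph{Solution.} The map $L_B$ has coefficients in $\bK$. By Lemma \ref{versal} it
maps $(\fm^l)^Z$ onto the polynomials of degree less than $\mu$ with coefficients
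in $\fm^l$. It is $G_B$-equivariant. This is clear if $n(B)=1$. Otherwise $c=0$, and
it follows from $F(\omega z)=\omega^{m(B)}F(z)$ and
$U(\omega z)=\omega^{m(B)-k-\mu}U(z)$. By averaging, $L_B$ is also surjective on
invariants.

Suppose that $\gamma_B^*\equiv\gamma_{B,c}(\delta)$ modulo $\fm^l$ for all
$B\in\mathcal B$. This holds for $l=1$ and $\delta=0$. Choose invariant
$\varepsilon^B\in(\fm^l)^Z$ with
$L_B(\varepsilon^B)=\gamma_B^*-\gamma_{B,c}(\delta)$. By \eqref{eq:lin2}, the
congruences hold modulo $\fm^{l+1}$ for $\delta+\varepsilon$. The successive
approximations converge, and by \eqref{eq:lin2} their limit is a solution.
\end{proof}

\begin{Remark}\label{single}
Suppose that $\mathcal B=\{B_i\}$ and that the chosen point is $c_i$. Then
$\lambda_{B_i}$, $\lambda_i$ and $\alpha_i$ do not move. So
$g_{B_i,c_i}(\lambda_i+Y)$ can be made equal to any element of $\cP_{\mu(B_i,c_i)}$.
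\end{Remark}

\section{Eggers factorizations of higher derivatives}\label{s:main}

We can now state the main theorem. The numbers $t_k(B)$ and $a(B)$ of \eqref{eq:t}
and \eqref{eq:a}, the cuts and the polytopes \eqref{eq:GammaPi} depend only on the
class and on $k$.

\begin{Theorem}\label{main}
Let $\cC$ be any Eggers class and let $1\le k<\deg f$. For generic $f\in\cC$ the
polar $f^{(k)}$ is the product of the following irreducible polynomials, taken over
the bars $B\in T^*$ with $m(B)>k$. We write $n=n(B)$ and $a=a(B)$.
\begin{enumerate}
\item There are $(t_k(B)-a)/n$ quasi-ordinary factors $p$ of degree $N(B)n$. For
every $i$ they satisfy $\cont(f_i,p)=\cont(f_i,B)$.
\item If $a>0$, there is one factor $p$ of degree $N(B)e$ for each part $e$ of $a$
with respect to $(M_B,h(B))$. It is the norm of $g(y-\lambda_B)$ for a general
$g\in\cP_e$. It is quasi-ordinary if and only if $e=1$ or $\Gamma_e$ is elementary.
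If $f_i$ has a root in the central postbar of $B$, then
\[
\cont(f_i,p)=\cont(f_i,B)+\frac{\Pi_e(\bh_i)}{N(B)e}.
\]
Otherwise $\cont(f_i,p)=\cont(f_i,B)$.
\end{enumerate}
Moreover, let $\Pi^{(i)}$ be $\Pi_{a(B_i)}(\bh_i)$ if $c_i$ is central, and the
positive orthant if it is not. Then \emph{every} $f\in\cC$ satisfies
\begin{equation}\label{eq:sharp}
\frac{\Delta(\Res_y(f_i,f^{(k)}))}{\deg f_i}\ \succeq\
\Delta\bigl(x^{q(f,B_i)-kh(B_i)}\bigr)+\Pi^{(i)},
\end{equation}
and equality holds for generic $f$.
\end{Theorem}

\begin{proof}
By Lemma \ref{genF} there is a nonzero polynomial $D$ in the leading coefficients
such that, where $D\ne0$, the family $\xi$ is admissible and all $F_B$ with $m(B)>k$
are $k$-general. Assume that $D\ne0$.

\smallskip
\emph{Non-central points.} By \eqref{eq:t} there are $(t_k(B)-a)/n$ orbits of
non-central polar points of $B$. Each is simple, so its local factor is linear and
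its norm is irreducible of degree $N(B)n$. The roots of the norm lie in $\cO$ and
in different discs. Hence their differences are monomials times units, and the norm
is quasi-ordinary. No root of $f$ lies over these points, so Theorem \ref{all}(2)
gives the contacts. This proves (1).

\smallskip
\emph{The central factor is general.} Let $\mathcal R$ be the polynomial ring in the
coefficients of the $\xi_B$, with $D$ inverted. It is a domain. By the
Nullstellensatz, a polynomial in the leading coefficients with no zero on
$\{D\ne0\}$ is invertible in $\mathcal R$. This applies to the initial coefficients
of the denominators in \eqref{eq:Phi}, and to the coefficient of $z^a$ in
$\partial^kF_B$ when $a>0$. So $\Phi_B$ and its Hensel factor can be formed over
$\mathcal R$, compatibly with specialization. Thus every coefficient of
$g_{B,0}(\lambda_B+Y)$, and of $g_{B,0}(\alpha_i)$, belongs to $\mathcal R$.

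Let $a>0$. Substituting the coefficients of $g_{B,0}(\lambda_B+Y)$ into the
polynomial of Lemma \ref{bertini} gives an element of $\mathcal R$. It is nonzero,
because by Theorem \ref{realize} the polynomial $g_{B,0}(\lambda_B+Y)$ takes every
value in $\cP_a$. So this polynomial is general for generic $f$.

Theorem \ref{factor} and Proposition \ref{norms} now give the factors in (2). Roots
of such a factor in different conjugates of $B$ differ by monomials times units.
Hence Lemma \ref{qo} and the Jung-Abhyankar theorem give the criterion for being
quasi-ordinary.

\smallskip
\emph{Contacts.} Let $a>0$, let $\bh=h(B)$, and let $\alpha_i$ lie in the central
postbar of $B$. We claim that generically
\begin{equation}\label{eq:full}
\Delta\bigl(x^{-a\bh}g_{B,0}(\alpha_i)\bigr)=\Pi_a(\bh_i).
\end{equation}
One inclusion is \eqref{eq:incl}. A vertex of $\Pi_a(\bh_i)$ has the form
$\bm+(a-j)\bh_i-a\bh$ with $\bm\in S_j$. By Remark \ref{single} we can make
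$g_{B,0}(\lambda_i+Y)$ equal to $Y^a$ if $j=0$, and to $Y^a+\tau x^{\bm}Y^{a-j}$,
with any $\tau\in\bK$, if $j>0$. By \eqref{eq:hi} the vertex then occurs in
$x^{-a\bh}g_{B,0}(\alpha_i)$, for a suitable $\tau$. So its coefficient is a nonzero
element of $\mathcal R$. There are finitely many vertices, and \eqref{eq:full}
follows.

Let $g_1,\dots,g_t$ be the irreducible factors of $g_{B,0}$, of degrees $e_j$. Then
\[
\Pi_a(\bh_i)=\sum_j\Delta\bigl(x^{-e_j\bh}g_j(\alpha_i)\bigr)\subseteq
\sum_j\Pi_{e_j}(\bh_i)\subseteq\Pi_a(\bh_i).
\]
By cancellation, \eqref{eq:incl} is an equality for each $g_j$. Formula
\eqref{eq:cont} and Theorem \ref{all}(2) complete the proof of (2).

\smallskip
\emph{The bound.} By \eqref{eq:res} and \eqref{eq:full}, equality holds in
\eqref{eq:sharp} for generic $f$. The coefficient of each monomial in
$f_\xi^{(k)}(\alpha_i)$ is a polynomial in finitely many coefficients of $\xi$. If
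the exponent lies outside the right side of \eqref{eq:sharp}, this polynomial
vanishes generically, hence identically. This proves \eqref{eq:sharp} for all $f$.
\end{proof}

For $d=1$, formula \eqref{eq:sharp} gives the least intersection number, over the
class, of a branch of $f$ with the $k$th polar. In that dimension we also obtain all
the contacts between roots.

\begin{Corollary}\label{plane}
Let $d=1$ and let $f\in\cC$ be generic. For a bar $B$ of height $h$ with $a(B)>0$,
put $N=N(B)$ and $\epsilon_j=\lceil jNh\rceil-jNh$. The cuts of $a(B)$ are the
$j<a(B)$ with $\epsilon_j\le\epsilon_i$ for $j<i\le a(B)$. The factor of $g_{B,0}$
that belongs to a part $e$ has roots $\beta$ with
\[
\ord(\beta-\lambda_B)=\theta_e:=\frac{\lceil eNh\rceil}{eN}.
\]
Two distinct roots of $g_{B,0}$, belonging to parts $e$ and $e'$, have contact
$\min\{\theta_e,\theta_{e'}\}$. The contact of $\beta$ with a root of $f_i$ in the
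central postbar is $\min\{\theta_e,\bh_i\}$. Hence the Kuo-Lu tree of $ff^{(k)}$,
and so the equisingularity type of this curve, is determined by $\cC$ and $k$.
\end{Corollary}

\begin{proof}
Here $M_B=\frac1N\bZ$, and the cuts are given by Remark \ref{cutsZ} after rescaling.
The roots of an irreducible factor have the same order, so $\Gamma_e$ is elementary
with inclination $\theta_e$. The initial forms of $g_{B,0}(\lambda_B+Y)$ are
square-free, so roots of equal order have different first coefficients.

Since $eS_1\subseteq S_e$, we have $\ord(\lambda_i-\lambda_B)\ge\theta_e$. So each of
the $e$ contacts with $\alpha_i$ is at least $\min\{\theta_e,\bh_i\}$. Their sum is
$e\min\{\theta_e,\bh_i\}$, because \eqref{eq:incl} is an equality. Every other pair
of roots of $ff^{(k)}$, not both roots of $f$, lies in two different discs
$D(A,\zeta)$, $D(A,\zeta')$ of some bar $A$, and has contact $h(A)$.
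\end{proof}

We next determine when genericity can be dropped from the equality in
\eqref{eq:sharp}.

\begin{Theorem}\label{rigid}
The following are equivalent.
\begin{enumerate}
\item For every $i$, the polytope $\Delta(\Res_y(f_i,f^{(k)}))$ is the same for all
$f\in\cC$.
\item No bar with more than $k$ roots is flexible. Moreover, whenever $c_i$ is
central, we have $\bm>j\bh_i$ for all $\bm\in S_j$ and $1\le j\le a(B_i)$.
\end{enumerate}
Suppose that they hold. Let $f\in\cC$ be arbitrary, and let $p$ be an irreducible
factor of $f^{(k)}$ coming from $(B,c)$. If $c$ is central and $f_i$ has a root over
it, then
\[
\cont(f_i,p)=\cont(f_i,B)+\frac{\Delta(x^{\bh_i-h(B)})}{N(B)}.
\]
In all other cases $\cont(f_i,p)=\cont(f_i,B)$.
\end{Theorem}

\begin{proof}
By \eqref{eq:res} and Theorem \ref{main}, condition (1) says that
\begin{equation}\label{eq:rig}
\Delta\bigl(x^{-\mu\bh}g_{B_i,c_i}(\alpha_i)\bigr)=\Pi^{(i)}\qquad
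\text{for all $f$ and $i$},
\end{equation}
where $\bh=h(B_i)$ and $\mu=\mu(B_i,c_i)$. Write $a=a(B_i)$.

Assume (2). By Lemma \ref{genF} no root of a characteristic polynomial is
exceptional. So $\mu=0$ if $c_i$ is not central, and $\mu=a$ if it is. In the latter
case let $g$ be a monic factor of $g_{B_i,0}$ of degree $e$ over $\cO_{M_{B_i}}$.
The inequalities in (2) and \eqref{eq:hi} show that $g(\alpha_i)$ is $x^{e\bh_i}$
times a unit. This gives (1). Together with \eqref{eq:cont} and Theorem
\ref{all}(2), it also gives the contacts.

Assume (1), and suppose that some bar is flexible. By Lemma \ref{genF} there are $f$
and $i$ for which $c_i$ is exceptional. If $c_i$ is not central, the left side of
\eqref{eq:rig} omits the origin and the right side does not. If $c_i$ is central,
then $\mu>a$, and by Remark \ref{single} we may assume that
$g_{B_i,0}=(y-\lambda_i)^\mu$. The left side is then empty if $\bh_i=\infty$, and
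omits the point $a(\bh_i-\bh)\in\Pi^{(i)}$ otherwise. Each case contradicts
\eqref{eq:rig}, so no bar is flexible.

Finally let $c_i$ be central and $a>0$. Choosing $g_{B_i,0}=(y-\lambda_i)^a$ shows
that $\bh_i$ is finite and that $\Pi_a(\bh_i)=\Delta(x^{a(\bh_i-\bh)})$. Hence
$\bm\ge j\bh_i$ for $\bm\in S_j$, $1\le j\le a$. Suppose that $\bm=j\bh_i$, and write
$\alpha_i-\lambda_i\in x^{\bh_i}(\kappa+\fm)$. The choice
$g_{B_i,0}(\lambda_i+Y)=Y^a-\kappa^jx^{\bm}Y^{a-j}$ gives
$g_{B_i,0}(\alpha_i)\in x^{a\bh_i}\fm$. This contradicts \eqref{eq:rig}.
\end{proof}

\begin{Example}
Take $k=2$ and the class of $y^4+x^2y+x^{10}$, from \cite[Example 5.2]{Casas01} and
\cite[Example 10.8]{GG}. There is one bar of finite height, with $h=2/3$, $n=3$,
$b=1$ and $a=2$. So no member of the class is $2$-regular. Since $\epsilon_1=1/3$
and $\epsilon_2=2/3$, the number $1$ is a cut. The generic second polar consists of
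two smooth branches, each having contact $1$ with the smooth branch of $f$. For that
branch $\bh_i=\infty$, so by Theorem \ref{rigid} its contact with the polar varies
in the class.
\end{Example}

\begin{Example}
Take $k=4$ and the class of $f_1f_2=(y^2-x^3)(y^3-x^5)$. The lowest bar has $h=3/2$,
$n=2$, $b=3$, $r=1$ and $a=1$, so no member is $4$-regular. However,
$S_1=\{2,3,\dots\}$ and $\bh_2=5/3$, so Theorem \ref{rigid} applies. Throughout the
class $\cont(f_2,f^{(4)})=\Delta(x^{5/3})$, whereas \eqref{eq:old} gives only the
bound $\Delta(x^{3/2})$.
\end{Example}

\subsection{Irreducible case}

For irreducible $f$, the tree $T^*$ is a chain, and its finite heights are the
characteristic exponents. Every bar of finite height has $n(B)>1$, $b=0$ and $r=1$.
Here the description is complete for all members of the class.

\begin{Corollary}\label{irred}
Let $\cC$ be a class of irreducible polynomials. For every $f\in\cC$, the polar
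$f^{(k)}$ is the product, over the bars $B\in T^*$ with $m(B)>k$, of the factors in
Theorem \ref{main}(1) and of the norm of $g_B(y-\lambda_B)$, for some
$g_B\in\cP_{a(B)}(M_B,h(B))$. Conversely, every family
\[
(g_B)\in\prod_B\cP_{a(B)}(M_B,h(B))
\]
arises from some $f\in\cC$ and a choice of its centres.
\end{Corollary}

\begin{proof}
By Lemma \ref{genF} every $F_B$ is $k$-general. This is all that the proof of
Theorem \ref{main}(1) uses, and \eqref{eq:inP} gives the central factors. The
converse is Theorem \ref{realize}.
\end{proof}

The first half of the corollary is essentially \cite[Proposition 10.12]{GG}, where
the norms are denoted by $p_{i0}$. The converse shows that nothing more can be said
about them in general.

\begin{Example}
Let $d=2$, and let $f$ be irreducible of degree $8$ with the single characteristic
exponent $(13/8,7/4)$. Then $a=8-k$. The vectors $8\epsilon_j$, $j=1,\dots,7$, of
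Remark \ref{cutsZ} are
\[
(3,2),\ (6,4),\ (1,6),\ (4,0),\ (7,2),\ (2,4),\ (5,6).
\]
For generic $f$ the irreducible factors of $f^{(k)}$ have the following degrees.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$k$&1&2&3&4&5&6&7\\\hline
degrees&6, 1&6&4, 1&4&3&1, 1&1\\\hline
\end{tabular}
\end{center}
The factors of degrees $6$ and $4$ are not quasi-ordinary. The factor of degree $3$
is quasi-ordinary, with characteristic exponent $(5/3,2)$.
\end{Example}

\section{Quasi-ordinary power series}\label{s:series}

\begin{Proposition}
Fix a unit $u\in\bK[[x,y]]$, and let $f^{(k)}$ now denote the Weierstrass polynomial
of $\partial^k(uf)/\partial y^k$. Then all results of Sections
\ref{s:factors}--\ref{s:main} remain true.
\end{Proposition}

\begin{proof}
We work in the $\fm$-adic completion $\cO\langle z\rangle$ of $\cO[z]$, where
Hensel's lemma holds in the same form. Multiply $\Phi_B$ by
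$u(x,\lambda_B+x^{\bh}z)/u(x,\lambda_B)$. This factor has the form $1+x^{\bh}V$,
where $V\in\cO\langle z\rangle$ changes only modulo $\fm^l$ when $\lambda_B$ does.
So the reduction of $\Phi_B$ is still $F_B$, and \eqref{eq:lin} still holds.

Formula \eqref{eq:der} holds with a unit of $\cO\langle z\rangle$. By uniqueness,
$\gamma_{B,c}$ is again the Hensel factor of the rescaled polynomial $f^{(k)}$.
Since $u(0,0)$ is a nonzero constant, everything is still defined over
$\mathcal R$. In the last step of the proof of Theorem \ref{main} we use the value
of $\partial^k(uf)/\partial y^k$ at $\alpha_i$, which differs from
$f^{(k)}(\alpha_i)$ by a unit. No other step is affected.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Casas83} E. Casas-Alvero, On the singularities of polar curves,
Manuscripta Math. 43 (1983).
\bibitem{Casas90} E. Casas-Alvero, Infinitely near imposed singularities and
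singularities of polar curves, Math. Ann. 287 (1990).
\bibitem{Casas01} E. Casas-Alvero, Higher order polar germs, J. Algebra 240 (2001).
\bibitem{Corral} N. Corral, Infinitesimal adjunction and polar curves,
arXiv:0810.3884.
\bibitem{Eggers} H. Eggers, Polarinvarianten und die Topologie von
Kurvensingularit\"aten, Bonner Math. Schriften 147.
\bibitem{GB} E. R. Garc\'ia Barroso, Sur les courbes polaires d'une courbe plane
r\'eduite, Proc. London Math. Soc. 81 (2000).
\bibitem{GBGP} E. R. Garc\'ia Barroso and P. D. Gonz\'alez P\'erez, Decomposition in
bunches of the critical locus of a quasi-ordinary map, Compositio Math. 141 (2005),
461--486.
\bibitem{Forum} E. R. Garc\'ia Barroso and J. Gwo\'zdziewicz, Decompositions of the
higher order polars of plane branches, Forum Math. 29 (2017); arXiv:1602.01143.
\bibitem{GG} E. R. Garc\'ia Barroso and J. Gwo\'zdziewicz, Higher order polars of
quasi-ordinary singularities, arXiv:1907.03249.
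\bibitem{GGM} E. R. Garc\'ia Barroso, J. Gwo\'zdziewicz and M. Masternak, a paper on
the factorization of the higher order polars of a generic plane branch (cited from
memory; not used in the proofs).
\bibitem{GHS} J. Gwo\'zdziewicz, B. Hejmej and B. Schober, Loose edges and
factorization theorems, arXiv:1904.04194.
\bibitem{HHH} A. Hefez, M. E. Hernandes and M. F. Hern\'andez Iglesias, On the
factorization of the polar of a plane branch, arXiv:1704.01428.
\bibitem{Jou} J.-P. Jouanolou, Th\'eor\`emes de Bertini et applications, Progress in
Math. 42, Birkh\"auser, 1983.
\bibitem{KL} T.-C. Kuo and Y. C. Lu, On analytic function germs of two complex
variables, Topology 16 (1977).
\bibitem{MSZ} M. Masternak, M. S\k{e}kalski and M. Zakrzewski, On the Milnor number
of the second order polar of a generic non-degenerate branch, Ann. Polon. Math. 135
(2025), 237--250.
\bibitem{Merle} M. Merle, Invariants polaires des courbes planes, Invent. Math. 41
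(1977).
\bibitem{PS} P. Popescu-Pampu and D. Stepanov, An introduction to local
tropicalization, arXiv:2502.11224.
\bibitem{RS} G. Rond and B. Schober, An irreducibility criterion for power series,
Proc. Amer. Math. Soc. 145 (2017).
\end{thebibliography}

\end{document}
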